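\documentclass[12pt]{amsart}
\usepackage{amsthm,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\title[A pigeonhole proof that $AAA$ is superquadratic]{A pigeonhole proof that $AAA$ is superquadratic when $A+A$ is small}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Roche-Newton and Shkredov showed that a finite set of reals with few sums has a superquadratic number of triple products. We give a short, self-contained proof, which adds a single pigeonhole lemma to Solymosi's bound for $|AA|$. No incidence theorem, higher energy or Pl\"unnecke--Ruzsa inequality is needed, and the resulting exponent is $9/4$.
\end{abstract}
\maketitle

\section*{Notation}

For finite sets $A,B\subset\mathbb R$, put $A+B:=\{a+b:a\in A,\ b\in B\}$ and $AB:=\{ab:a\in A,\ b\in B\}$. Longer sums, products and quotients have the analogous meaning. We write $X\gg Y$ or $Y\ll X$ if $X/Y$ is at least a positive absolute constant, and $X\gtrsim Y$ if this holds up to a fixed power of $\log|A|$.

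\section{Introduction}

Suppose that $A\subset\mathbb R$ is finite, that $|A+A|=K|A|$, and that $K$ is at most a small power of $|A|$. Elekes and Ruzsa \cite{ER} showed that $AA$ then has almost quadratic size, and Solymosi \cite{S} sharpened their estimate to
\begin{equation}\label{soly}
|AA|\gg\frac{|A|^2}{K^2\log|A|}.
\end{equation}
Roche-Newton and Shkredov \cite{RNS} proved that a third factor takes the exponent beyond $2$. Our purpose is to give a simpler proof of their theorem.

\begin{theorem}[Roche-Newton and Shkredov]\label{thm:main}
For some absolute constants $c_1,c_2>0$, the implication
\[
|A+A|\le|A|^{1+c_1}\ \Longrightarrow\ |AAA|\ge|A|^{2+c_2}
\]
holds whenever $A\subset\mathbb R$ is finite and sufficiently large.
\end{theorem}

Both proofs in \cite{RNS} depend on additive energy estimates \cite{MRSS,SZ} which come from the Szemer\'edi--Trotter Theorem and the method of higher energies. The second proof gives
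\begin{equation}\label{old}
|AAA|\gtrsim|A|^{2+\frac1{392}}K^{-\frac{125}{56}}.
\end{equation}

The simplest earlier route that we know of uses the squeezing theorem of Hanson, Roche-Newton and Rudnev \cite{HRR}. In the streamlined form due to Bradshaw \cite[Theorem 1.2]{B}, it shows that
\[
\left|\frac{AAAA}{AAA}\right|\gg\frac{|A|^7}{|A+A-A|^4}
\]
for sets of positive reals, by two rounds of pigeonholing on consecutive differences. One then applies the Pl\"unnecke--Ruzsa inequality additively to control $A+A-A$, applies it again multiplicatively to get from seven factors down to three, and finishes with \eqref{soly}. This yields $|AAA|\gtrsim|A|^{15/7}K^{-O(1)}$.

We also pigeonhole twice, but we do so inside $A+A$ and $AAA$ themselves. Longer sums and products never appear, so there is no need for the Pl\"unnecke--Ruzsa inequality. The outcome is the following estimate, which we will use with $P=AA$.

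\begin{theorem}\label{thm:PA}
Let $A$ and $P$ be non-empty finite sets of positive reals, with $|A+A|=K|A|$. Then
\[
|PA|\gg\frac{(|P||A|)^{3/4}}{K^2}.
\]
\end{theorem}

The bound for $AAA$ improves as well. Theorem \ref{thm:quant} below shows that any positive constants with $c_2<\frac14-\frac72c_1$ are admissible in Theorem \ref{thm:main}.

Several ideas in the proof are borrowed. Regarding $AAA$ as the product of $A$ with the large set $AA$ goes back to \cite{RNS}. Counting pairs of nearby elements of a sumset is the method of Ruzsa, Shakan, Solymosi and Szemer\'edi \cite{RSSS} (see also \cite{S2}), and Lemma \ref{lem:chains} adapts their argument for distinct pairs of consecutive differences. Fixing a popular gap and then differencing again is taken from \cite{HRR}. Comparing consecutive representations of one element is an idea of Garaev \cite{G}, developed for higher convexity by Bradshaw, Hanson and Rudnev \cite{BHR}. What we add is the observation that Garaev's comparison can be made within the short intervals of $PA$ supplied by the first round of pigeonholing.

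\subsection{Other tools}

The only other ingredient is \eqref{soly}, for a set $A$ of $n\ge2$ positive reals. We reproduce Solymosi's argument \cite{S} so that the note is complete.

\begin{proof}[Proof of \eqref{soly}]
At most $n^2$ lines through the origin meet $A\times A$. Number them so that they contain $t_1\ge t_2\ge\cdots$ points of $A\times A$. Fix $j\ge2$ and arrange the first $j$ lines by slope. For two adjacent lines, add each point of $A\times A$ on one to each point of $A\times A$ on the other. The two directions are linearly independent, so this gives at least $t_j^2$ distinct points of $(A+A)\times(A+A)$, all strictly between the two lines. The $j-1$ sectors are disjoint, and hence $(j-1)t_j^2\le(Kn)^2$. Also $t_1\le n\le Kn$.

The sum $\sum_jt_j^2$ counts the solutions of $ab'=a'b$ in $A$. Therefore Cauchy--Schwarz gives
\[
\frac{n^4}{|AA|}\le\sum_jt_j^2\ll K^2n^2\log n.\qedhere
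\]
\end{proof}

\section{The proof}

Let $Z=\{z_1<z_2<\cdots\}$ be a finite set of reals. We measure distance in $Z$ by position, setting $d_Z(z_i,z_j):=|i-j|$. A pair $x<y$ in $Z$ is determined by $x$ and $d_Z(x,y)$, so for every $t>0$,
\begin{equation}\label{close}
|\{(x,y)\in Z\times Z: x<y,\ d_Z(x,y)\le t\}|\le t|Z|.
\end{equation}

Fix $A$ and $P$ as in Theorem \ref{thm:PA}, and write
\[
n:=|A|,\qquad S:=A+A,\qquad Q:=PA,\qquad N:=|Q|.
\]
A \emph{chain} is a sequence of points $(a,y)\in A\times Q$, possibly empty, along which $a$ strictly increases and $y$ is monotone. Two consecutive points $(a,y),(a',y')$ form a \emph{step}, which has \emph{gap} $a'-a$ and \emph{length} $d_Q(y,y')$. The length of a chain is the sum of the lengths of its steps. By monotonicity, this is the distance in $Q$ between its first and last values of $y$.

\begin{lemma}\label{lem:chains}
Let $m\ge1$ and $r,w>0$. Suppose that $m$ disjoint chains, each of length at most $w$, have at least $mr$ steps in total. Then at least $mr^2/(9K^2n)$ of these steps have length at most $3w/r$ and share the same gap.
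\end{lemma}

\begin{proof}
Consider all choices of a step $(a,y),(a',y')$ together with an element $c\in A$. For a fixed chain and a fixed $c$, the distances $d_S(a+c,a'+c)$ add up to at most $|S|=Kn$, and the distances $d_Q(y,y')$ add up to at most $w$. Their averages over all choices are thus at most $Kn/r$ and $w/r$. By Markov's inequality, each of the conditions
\[
d_S(a+c,a'+c)\le\frac{3Kn}{r},\qquad d_Q(y,y')\le\frac{3w}{r}
\]
fails for at most a third of the choices, so at least $mrn/3$ choices satisfy both.

By \eqref{close}, these choices give at most $3K^2n^2/r$ different pairs $(a+c,a'+c)$. Some pair therefore arises from at least $mr^2/(9K^2n)$ of them. The corresponding steps have the same gap. They are distinct, since the step and the value of $a+c$ determine $c$.
\end{proof}

We apply the lemma twice, first with $p\in P$ held fixed along each chain, and then with the product $pa$ held fixed.

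\begin{proof}[Proof of Theorem \ref{thm:PA}]
The case $n=1$ is trivial, so let $n\ge2$. For each $p\in P$, the points $(a,pa)$ with $a\in A$ form a chain with at least $n/2$ steps and length at most $N$. These chains are disjoint. By Lemma \ref{lem:chains}, there is a gap $h>0$ for which the set
\[
E:=\{(p,a)\in P\times A: a+h\in A,\ d_Q(pa,p(a+h))\le6N/n\}
\]
has at least $|P|n/(36K^2)$ elements. Put $r:=|E|/(2N)$. It suffices to show that
\begin{equation}\label{goal}
r^3\ll K^2N,
\end{equation}
since inserting $r\gg|P|n/(K^2N)$ then gives $N^4\gg|P|^3n^3/K^8$. In proving \eqref{goal} we may assume that $r\ge1$.

For each $q\in Q$, take the pairs $(p,a)\in E$ with $pa=q$, and list the points
\[
(a,\,p(a+h))=\left(a,\ q\,\frac{a+h}{a}\right)\in A\times Q
\]
in increasing order of $a$. The second coordinates decrease, so this is a chain. They all exceed $q$ and lie within distance $6N/n$ of $q$ in $Q$, so the chain has length at most $6N/n$. These $N$ chains are disjoint, because any point determines $q$, and they have at least $|E|-N\ge Nr$ steps in total.

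Lemma \ref{lem:chains} now gives some $k>0$ and at least $Nr^2/(9K^2n)$ steps $(a,y),(a+k,y')$ with $d_Q(y,y')\le18N/(nr)$. For each of them,
\[
\frac{y}{y'}=\frac{(a+h)(a+k)}{a(a+h+k)}=1+\frac{hk}{a(a+h+k)}.
\]
The right-hand side is strictly decreasing in $a>0$. Hence the pair $y'<y$ determines $a$, and with it the step. It follows from \eqref{close} that
\[
\frac{Nr^2}{9K^2n}\le\frac{18N}{nr}\cdot N,
\]
which is \eqref{goal}.
\end{proof}

Taking $P=AA$ gives the main result in quantitative form.

\begin{theorem}\label{thm:quant}
If $A\subset\mathbb R$ is a finite set with $|A|\ge4$ and $|A+A|=K|A|$, then
\[
|AAA|\gg\frac{|A|^{9/4}}{K^{7/2}(\log|A|)^{3/4}}.
\]
\end{theorem}

\begin{proof}
One of $A$ and $-A$ has at least $|A|/3$ positive elements, and hence at least two. Passing to these elements does not increase $|AAA|$ and at most triples $K$, so we may assume that $A$ consists of $n\ge2$ positive reals. By Theorem \ref{thm:PA} and \eqref{soly},
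\[
|AAA|\gg\frac{(n|AA|)^{3/4}}{K^2}\gg\frac1{K^2}\left(\frac{n^3}{K^2\log n}\right)^{3/4}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Choose $c_1,c_2>0$ with $c_2<\frac14-\frac72c_1$, for instance $c_1=\frac1{28}$ and $c_2=\frac19$. If $K\le|A|^{c_1}$, then Theorem \ref{thm:quant} gives $|AAA|\ge|A|^{2+c_2}$ once $|A|$ is large enough.
\end{proof}

The quantitative bound \eqref{old} is recovered too. The geometric mean of Theorem \ref{thm:quant} and the estimate $|AAA|\ge|AA|\gtrsim|A|^2/K^2$, with weights $\frac1{98}$ and $\frac{97}{98}$, is
\[
|AAA|\gtrsim|A|^{2+\frac1{392}}K^{-2-\frac3{196}},
\]
and $2+\frac3{196}<\frac{125}{56}$.

\end{document}
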